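\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Cont}{\textup C}
\newcommand*{\Contc}{\textup C_{\textup c}}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Id}{\textup{Id}}
\newcommand*{\Ad}{\textup{Ad}}
\newcommand*{\dd}{\,\textup d}
\newcommand*{\hprod}{\mathbin{\cdot_{\textup h}}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
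\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\ip}[2]{\langle#1,#2\rangle}

\begin{document}
\title[Strictifying crossed module actions]{A direct approach to strictifying\\crossed module actions on $\Cst$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Buss, Meyer and Zhu showed that an action by correspondences of a crossed module of second countable, locally compact groupoids on a stable, $\sigma$-unital $\Cst$-algebra is equivalent to a strict action.  We give a short, self-contained proof.  Like theirs, it uses a Haar system.

  One explicit series identifies the module of square-integrable sections of the action with the algebra itself, and the strict action is read off from the translation of sections.  No stabilisation or stable isomorphism theorem is needed.
\end{abstract}
\subjclass[2000]{46L55, 46L08, 18D05}
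\keywords{Crossed module, correspondence, Hilbert module, Fell bundle, Packer--Raeburn Stabilisation Trick}
\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

An automorphism of a $\Cst$-algebra~$A$ turns the Hilbert module~$A$ into a \emph{correspondence} from~$A$ to itself, that is, a Hilbert $A$-module with a non-degenerate left action of~$A$ by adjointable operators.  So a group action by automorphisms gives an action by correspondences.  The converse fails for two reasons.  The Hilbert modules involved need not be isomorphic to~$A$.  And if they are, the isomorphisms need not respect the multiplication, so that a cocycle remains.

Both obstructions vanish if~$A$ is stable and $\sigma$-unital.  Buss, Meyer and Zhu prove this for all crossed modules $(G,H,\partial,c)$ of second countable, locally compact groupoids: every continuous action by correspondences on such an algebra is equivalent to a strict action on the same algebra \cite[Theorem~5.3]{BMZ}.  Our aim is a simpler proof of this theorem.

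We assume throughout that~$G$ has a Haar system.  This hypothesis is not printed in the statement of \cite[Theorem~5.3]{BMZ}, but the proof there applies \cite[Proposition~5.2]{BMZ}, which requires it.  It is automatic for groups.  We make no claim about groupoids without a Haar system.  We need no Haar system on~$H$, and~$A$ need not be separable or a continuous field.

The proof in~\cite{BMZ} removes the two obstructions in turn.  First, the Triviality Theorem of Mingo and Phillips \cite[Theorem~1.9]{MP} replaces the correspondences by isomorphisms with a cocycle.  Secondly, a groupoid version of the Packer--Raeburn Stabilisation Trick~\cite{PR} removes the cocycle on a stabilisation of~$A$; here the Triviality Theorem is applied to a field of Hilbert spaces.  A third application leads back to~$A$.  The usual proof of the Triviality Theorem combines Kasparov's Stabilisation Theorem, a lemma of Brown~\cite{Brown} and an Eilenberg swindle (see \cite[Chapters 6 and~7]{Lance}).

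For trivial~$H$, there is a second approach, due to Kumjian~\cite{Kumjian}, Muhly~\cite{Muhly}, and Ionescu, Kumjian, Sims and Williams~\cite{IKSW}; see also~\cite{Duwenig}.  It starts with a saturated Fell bundle, forms the Hilbert module~$E$ of its square-integrable sections, and constructs a strict action on~$\Comp(E)$ and a Morita equivalence of Fell bundles.  To get a strict action on~$A$ in this way, one must first turn the correspondences into a Fell bundle and then identify $\Comp(E)$ with~$A$.  The latter needs the Triviality Theorem again, or the theorem of Brown, Green and Rieffel~\cite{BGR}.

We take the module~$E$ and the translation of its sections from this second approach.  The new ingredient is a short proof that $E\cong A$.  Since~$A$ is stable, it has isometric multipliers~$t_m$ with orthogonal ranges, and these act on \emph{both} sides of~$E$.  For suitable~$t_m$ and generators~$\eta_m$ of~$E$, the polar decomposition of the single vector
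\[
\sum_{m=1}^\infty \frac{\eta_m t_m^* + t_m\eta_m}{m!}
\]
is a unitary $A\to E$.  Repeating generators with rapidly decreasing weights and taking a polar decomposition is the idea behind the proof of Kasparov's theorem in~\cite{MP}.  Doing this on both sides at once replaces Kasparov's theorem, Brown's lemma and the swindle by one estimate.

Once $E=A$, translation trivialises all the correspondences.  These trivialisations are multiplicative because translation is associative.  So no cocycle appears, and we never leave the algebra~$A$.  Nor do we need a Fell bundle involution or the field of algebras~$\Comp(E)$.  We only take for granted the basic properties of Hilbert modules and of upper semicontinuous fields.

\section{Crossed modules and their actions}
\label{sec:actions}

This section fixes our notation for fields of Hilbert modules and spells out the definitions from~\cite{BMZ,BMZ2} that occur in the theorem.  Locally compact spaces are Hausdorff.  A subset of a Banach space is \emph{total} if its linear span is dense.

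\subsection{Fields of Hilbert modules}

Let~$Y$ be a locally compact space and~$D$ a $\Cont_0(Y)$-$\Cst$-algebra.  A Hilbert $D$-module~$F$ is the space of $\Cont_0$-sections of an upper semicontinuous field of Hilbert $D_y$-modules~$F_y$, where~$F_y$ is the Hausdorff completion of~$F$ for the inner product evaluated at~$y$.  Pull-backs and tensor products are formed fibrewise, and adjointable operators are determined by their fibres (see \cite[Appendix~C]{Williams} and \cite[Section~2]{BHM}).  A family of unitaries $F_y\to F'_y$ is \emph{continuous} if it consists of the fibres of a unitary $F\to F'$.  Inverses, composites and pull-backs of continuous families are continuous.

We write $\Contc(Y,F)$ for the space of continuous sections with compact support.  Density in $\Contc(Y,F)$ always refers to uniform convergence with supports in a fixed compact set.  We will use the following standard fact several times.

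\begin{lemma}
  \label{lem:density}
  Let~$S$ be a set of continuous sections whose values are total in each fibre~$F_y$.  Let $R\subseteq\Contc(Y)$ be closed under products and total in $\Cont_0(Y)$.  Then the linear span~$L$ of $R S$ is dense in $\Contc(Y,F)$.
\end{lemma}

\begin{proof}
  The uniform closure of~$L$ is a $\Cont_0(Y)$-submodule of~$F$ with dense image in each fibre.  A partition of unity shows that it is all of~$F$.  Given $f\in\Contc(Y,F)$, choose~$\rho$ in the span of~$R$ without zeros on the support of~$f$, and $f_n\in L$ with $f_n\to f/\rho$ uniformly.  Then $\rho f_n\in L$ and $\rho f_n\to f$.
\end{proof}

\subsection{Actions by correspondences}

A \emph{crossed module} $(G,H,\partial,c)$ of locally compact groupoids consists of a locally compact groupoid~$G$ with object space~$X$, a locally compact group bundle~$H$ over~$X$, a continuous homomorphism $\partial\colon H\to G$ over~$X$, and a continuous action~$c$ of~$G$ on~$H$ by group isomorphisms, such that $\partial(c_g(h))=g\partial(h)g^{-1}$ and $c_{\partial(h)}(h')=hh'h^{-1}$.  Let $r$ and~$s$ be the range and source maps of~$G$, and let $G^x\defeq r^{-1}(x)$.

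A pair $(h,g)$ with $h\in H_{r(g)}$ is a \emph{bigon} $g\Rightarrow\partial(h)g$.  The vertical product of $(h',\partial(h)g)$ and $(h,g)$ is $(h'h,g)$, and the horizontal product is
\begin{equation}
  \label{eq:horizontal}
  (h,g)\hprod(h',k) = (h\,c_g(h'),gk).
\end{equation}

Let~$A$ be a $\Cont_0(X)$-$\Cst$-algebra.  The following definition makes explicit the continuous morphisms to the correspondence $2$-category in \cite[Section~4.1]{BMZ}.

\begin{definition}
  \label{def:weak}
  A \emph{continuous action by correspondences} $(\alpha,\omega,u,v)$ on~$A$ consists of a $\Cont_0(G)$-linear correspondence~$\alpha$ from $s^*A$ to~$r^*A$ and continuous families of unitary bimodule maps
  \[
  \omega(g,k)\colon \alpha_k\otimes_{A_{s(g)}}\alpha_g\to\alpha_{gk},\qquad
  u_x\colon A_x\to\alpha_{1_x},\qquad
  v_n\colon\alpha_g\to\alpha_{g'},
  \]
  indexed by composable pairs $(g,k)$, objects~$x$, and bigons $n\colon g\Rightarrow g'$.  We write $\xi\cdot\eta\defeq\omega(g,k)(\xi\otimes\eta)$ for $\xi\in\alpha_k$, $\eta\in\alpha_g$, and require the following whenever it makes sense:
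  \begin{enumerate}[label=\textup{(W\arabic*)}]
  \item\label{W1} $(\xi\cdot\eta)\cdot\zeta=\xi\cdot(\eta\cdot\zeta)$;
  \item\label{W2} $u(a)\cdot\xi=a\xi$ and $\xi\cdot u(b)=\xi b$;
  \item\label{W3} $v$ preserves unit bigons and vertical products, and
    \[
    v_{m\hprod n}(\xi\cdot\eta)=v_n(\xi)\cdot v_m(\eta).
    \]
  \end{enumerate}
  An \emph{isomorphism} between two such actions on~$A$ is a continuous family of unitary bimodule maps $V_g\colon\alpha_g\to\alpha'_g$ that intertwines $\omega,u,v$ with $\omega',u',v'$.
\end{definition}

If~$V$ is an isomorphism, then $(\Id_A,V)$ and $(\Id_A,V^{-1})$ are mutually inverse continuous transformations in the sense of \cite[Section~4.2]{BMZ}.  So isomorphic actions are equivalent.

\subsection{Strict actions}

A \emph{continuous strict action} on~$A$, as defined in~\cite{BMZ2}, consists of a $\Cont_0(G)$-linear $^*$-isomorphism $\beta\colon s^*A\to r^*A$ and a continuous family of unitaries $w_h\in\Mult(A_x)$ for $h\in H_x$, such that
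\begin{equation}
  \label{eq:strict}
  \beta_{gk}=\beta_g\beta_k,\qquad
  \beta_{\partial(h)}=\Ad_{w_h},\qquad
  w_{hh'}=w_hw_{h'},\qquad
  \beta_g(w_h)=w_{c_g(h)}.
\end{equation}
It is viewed as an action by correspondences as follows.  The correspondence at~$g$ is the Hilbert module~$A_{r(g)}$ with the left action through~$\beta_g$, and
\begin{equation}
  \label{eq:strict_as_weak}
  \omega(g,k)(a\otimes b)=\beta_g(a)b,\qquad
  u_x(a)=a,\qquad
  v_{(h,g)}(b)=w_hb.
\end{equation}

\section{Strictification results}
\label{sec:strictification}

We first prove the triviality statement that we need.  Then we show that it applies to the module of square-integrable sections of an action, and we deduce the main theorem.  The first statement is known (compare \cite[Theorem~1.9]{MP} and \cite[Theorem~5.1]{BMZ}); what is new is its proof.

\begin{theorem}
  \label{the:triviality}
  Let~$A$ be a stable, $\sigma$-unital $\Cst$-algebra.  Let~$E$ be a correspondence from~$A$ to~$A$ that is full and countably generated as a Hilbert module.  Then $E\cong A$ as a right Hilbert $A$-module.
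\end{theorem}

\begin{proof}
  Let $e\in A$ be strictly positive.  Choose a countable subset~$S$ of the unit ball of~$E$ such that $SA$ is total in~$E$ and~$e$ lies in the closed span of~$\ip{S}{S}$.  Let $(\eta_n)_{n\ge1}$ be a sequence in~$S$ in which each element occurs infinitely often.

  Since $A\cong A\otimes\Comp$, there are isometries $t_n\in\Mult(A)$ with orthogonal ranges and $t_n^*a\to0$ for all $a\in A$.  Since $AEA$ is total in~$E$, we get $t_n^*\eta\to0$ and $\eta t_n\to0$ for all $\eta\in E$.  After passing to a subsequence of~$(t_n)$, we may assume that $\norm{t_n^*\eta_m}$ and $\norm{\eta_mt_n}$ are at most $1/(n+1)!$ for $m\le n$.  Let
  \[
  \xi\defeq\sum_{m=1}^\infty\frac{\eta_mt_m^*+t_m\eta_m}{m!}\in E.
  \]
  Then
  \[
  n!\,\xi t_n-\eta_n=\sum_{m=1}^\infty\frac{n!}{m!}\,t_m\eta_mt_n,\qquad
  n!\,t_n^*\xi-\eta_n=\sum_{m=1}^\infty\frac{n!}{m!}\,t_n^*\eta_mt_m^*.
  \]
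  In either sum, the terms with $m\le n$ contribute at most $2/n$ to the norm, and those with $m>n$ at most $\sum_{j\ge1}(n+1)^{-j}=1/n$.  Hence
  \[
  S\subseteq\overline{\xi\,\Mult(A)}
  \qquad\text{and}\qquad
  S\subseteq\overline{\Mult(A)\,\xi}.
  \]
  The first inclusion gives $\overline{\xi A}=E$.  With $\abs{\xi}\defeq\ip{\xi}{\xi}^{1/2}$, the second one gives
  \[
  \ip{S}{S}\subseteq\overline{\ip{\xi}{E}}=\overline{\ip{\xi}{\xi}A}\subseteq\overline{\abs{\xi}A}.
  \]
  So the closed right ideal $\overline{\abs{\xi}A}$ contains~$e$ and is all of~$A$.  The map $\abs{\xi}a\mapsto\xi a$ preserves inner products and has dense domain and range.  It extends to a unitary $A\to E$.
\end{proof}

From now on, $G$ is second countable and has a left Haar system $(\lambda^x)_{x\in X}$.  The next proposition uses the construction in \cite{Kumjian,Muhly,IKSW}.  The fibres~$E_x$ in it refer to the right module structure.

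\begin{proposition}
  \label{pro:regular}
  Let $(\alpha,\omega,u,v)$ be a continuous action by correspondences on a $\sigma$-unital $\Cont_0(X)$-$\Cst$-algebra~$A$.  There are a correspondence~$E$ from~$A$ to~$A$, full and countably generated as a Hilbert module, and a continuous family of unitaries
  \[
  T_g\colon E_{s(g)}\otimes_{A_{s(g)}}\alpha_g\to E_{r(g)},\qquad
  f\otimes\eta\mapsto f*\eta,
  \]
  such that
  \begin{equation}
    \label{eq:translation}
    (f*\xi)*\eta=f*(\xi\cdot\eta),\qquad f*u(a)=fa.
  \end{equation}
\end{proposition}

\begin{proof}
  \emph{The module.}
  Integration over the fibres~$G^x$ sends the section $k\mapsto\varphi(k)a(r(k))$, for $\varphi\in\Contc(G)$ and $a\in A$, to $\lambda(\varphi)a\in A$.  These elements are total in~$A$, and $\sup_x\lambda^x(K)<\infty$ for compact~$K$.  So by Lemma~\ref{lem:density}, integration is a map $\Contc(G,r^*A)\to A$ with dense range.  Let~$E$ be the completion of $\Contc(G,\alpha)$ for
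  \[
  \ip{f}{f'}(x)\defeq\int_{G^x}\ip{f(k)}{f'(k)}\dd\lambda^x(k),\qquad
  (afb)(k)\defeq a(s(k))\,f(k)\,b(r(k)).
  \]
  The left action is bounded and adjointable because this holds pointwise.  By Lemma~\ref{lem:density}, it is non-degenerate, and~$E_x$ is the completion of $\Contc(G^x,\alpha)$.

  \emph{Fullness.}
  Each~$\alpha_k$ is full because $\alpha_{k^{-1}}\otimes\alpha_k\cong A_{r(k)}$.  By Lemma~\ref{lem:density}, the sections $k\mapsto\ip{f(k)}{f'(k)}$ span a dense subspace of $\Contc(G,r^*A)$.  Hence their integrals are total in~$A$.

  \emph{Countable generation.}
  The algebra~$s^*A$ has a strictly positive element~$d$.  The unitaries $u^{-1}\omega(k^{-1},k)\colon\alpha_k\otimes\alpha_{k^{-1}}\to A_{s(k)}$ form a continuous family.  So~$d$ lies in the closed span of countably many sections $k\mapsto u^{-1}\bigl(\xi_i(k)\cdot\zeta_i(k^{-1})\bigr)$ with $\xi_i,\zeta_i\in\alpha$.  If $\eta\in\alpha_k$, then by \ref{W1} and~\ref{W2}, $d(k)\eta$ lies in the closed span of the elements
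  \[
  \xi_i(k)\cdot\bigl(\zeta_i(k^{-1})\cdot\eta\bigr)\in\xi_i(k)A_{r(k)}.
  \]
  Since $d(k)\alpha_k$ is dense in~$\alpha_k$, the sections $\xi_ia$ for $a\in A$ are total in each fibre.  Since~$G$ is second countable, we may apply Lemma~\ref{lem:density} with a countable set~$R$.  Thus the sections $\rho\xi_i$ for $\rho\in R$ generate~$E$.

  \emph{Translation.}
  For $f\in\Contc(G^{s(g)},\alpha)$ and $\eta\in\alpha_g$, define $f*\eta\in\Contc(G^{r(g)},\alpha)$ by
  \[
  (f*\eta)(k)\defeq f(g^{-1}k)\cdot\eta.
  \]
  Since~$\omega$ is unitary and~$\lambda$ is invariant, $\ip{f*\eta}{f'*\eta'}=\ip{\eta}{\ip{f}{f'}\eta'}$.  So~$T_g$ is well defined and preserves inner products.  Conditions \ref{W1} and~\ref{W2} give~\eqref{eq:translation}.

  It remains to see that the maps~$T_g$ carry $s^*E\otimes_{s^*A}\alpha$ onto~$r^*E$.  Let $Z\defeq\{(g,k)\mid r(g)=r(k)\}$ and $\pi(g,k)\defeq k$.  Consider the two families of sections
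  \[
  \Phi(g,k)=\varphi(g)f(k)
  \qquad\text{and}\qquad
  \Phi(g,k)=f(g^{-1}k)\cdot\eta(g),
  \]
  where $\varphi\in\Contc(G)$ and $f,\eta\in\Contc(G,\alpha)$.  Each family spans a dense subspace of $\Contc(Z,\pi^*\alpha)$.  This is Lemma~\ref{lem:density}, with~$R$ consisting of the functions $\varphi(g)\psi(k)$ or $\varphi(g)\psi(g^{-1}k)$, respectively, for $\varphi,\psi\in\Contc(G)$.

  For $\Phi\in\Contc(Z,\pi^*\alpha)$, let $\hat\Phi(g)\defeq\Phi(g,{-})\in E_{r(g)}$.  Convergence of~$\Phi$ implies uniform convergence of~$\hat\Phi$.  So the two resulting families of sections~$\hat\Phi$ have the same uniformly closed span.  For the first family, this span is~$r^*E$.  For the second, $\hat\Phi(g)=T_g\bigl(f|_{G^{s(g)}}\otimes\eta(g)\bigr)$, so the span is the image of $s^*E\otimes_{s^*A}\alpha$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.3]{BMZ}}]
  \label{the:main}
  Let $(G,H,\partial,c)$ be a crossed module of second countable, locally compact groupoids over~$X$, where~$G$ has a Haar system.  Every continuous action by correspondences $(\alpha,\omega,u,v)$ on a stable, $\sigma$-unital $\Cont_0(X)$-$\Cst$-algebra~$A$ is isomorphic to a continuous strict action on~$A$.  In particular, there is an invertible continuous transformation between the two actions.
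\end{theorem}

\begin{proof}
  By Theorem~\ref{the:triviality}, we may identify the Hilbert module~$E$ of Proposition~\ref{pro:regular} with~$A$, and hence each~$E_x$ with~$A_x$.  Since $s^*A\otimes_{s^*A}\alpha\cong\alpha$, the maps~$T_g$ become a continuous family of unitaries
  \[
  V_g\colon\alpha_g\to A_{r(g)},\qquad V_g(a\eta)=a*\eta.
  \]
  We transport the action along~$V$ and check that the result is strict.

  The left action on~$\alpha$ becomes a non-degenerate $\Cont_0(G)$-linear $^*$-homomorphism $\beta\colon s^*A\to\Mult(r^*A)$ with $\beta_g(a)V_g(\eta)=V_g(a\eta)$.  By~\eqref{eq:translation},
  \[
  V_{gk}\bigl((a\xi)\cdot\eta\bigr)=(a*\xi)*\eta=V_g\bigl(V_k(a\xi)\eta\bigr),\qquad
  V_{1_x}\bigl(u(ab)\bigr)=a*u(b)=ab.
  \]
  Therefore,
  \begin{equation}
    \label{eq:multiplicative}
    V_{gk}(\xi\cdot\eta)=\beta_g\bigl(V_k(\xi)\bigr)V_g(\eta),\qquad
    V_{1_x}\circ u_x=\Id.
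  \end{equation}
  Replacing~$\xi$ by~$a\xi$ in the first equation gives $\beta_{gk}=\beta_g\beta_k$, where~$\beta_g$ is extended to multipliers.  The second equation gives $\beta_{1_x}=\Id$.  So the pull-back~$\beta'$ of~$\beta$ along $g\mapsto g^{-1}$ is inverse to~$\beta$ on multiplier algebras.  As in \cite[Section~2.3]{BMZ}, the products $\beta'(b)a$ with $a\in s^*A$, $b\in r^*A$ are total in~$s^*A$, and $\beta(\beta'(b)a)=b\beta(a)\in r^*A$.  Hence $\beta(s^*A)\subseteq r^*A$, and likewise $\beta'(r^*A)\subseteq s^*A$.  Thus~$\beta$ is a $^*$-isomorphism $s^*A\to r^*A$.

  For a bigon $m\colon g\Rightarrow g'$, the unitary $w_m\defeq V_{g'}v_mV_g^{-1}$ is a multiplier of~$A_{r(g)}$.  These unitaries form a continuous family.  Since~$v_m$ is a left module map,
  \begin{equation}
    \label{eq:inner}
    \beta_{g'}(a)w_m=w_m\beta_g(a).
  \end{equation}
  Let $n\colon k\Rightarrow k'$ with $r(k)=s(g)$, and let $a=V_k(\xi)$ and $b=V_g(\eta)$.  Then \ref{W3}, \eqref{eq:multiplicative} and~\eqref{eq:inner} give
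  \[
  w_{m\hprod n}\,\beta_g(a)b=\beta_{g'}(w_na)\,w_mb=w_m\beta_g(w_n)\,\beta_g(a)b.
  \]
  So $w_{m\hprod n}=w_m\beta_g(w_n)$.  Put $w_h\defeq w_{(h,1)}$.  Since $(h,g)=(h,1)\hprod(1,g)$ and $w_{(1,g)}=1$, we get $w_{(h,g)}=w_h$.  Now~\eqref{eq:horizontal} yields
  \[
  w_{h\,c_g(h')}=w_h\,\beta_g(w_{h'}).
  \]
  The cases $g=1$ and $h=1$ are the last two conditions in~\eqref{eq:strict}, and~\eqref{eq:inner} for $m=(h,1)$ says that $\beta_{\partial(h)}=\Ad_{w_h}$.  Thus $(\beta,w)$ is a continuous strict action.  By~\eqref{eq:multiplicative} and $w_{(h,g)}=w_h$, the bimodule maps~$V_g$ carry $\omega$, $u$ and~$v$ to the maps in~\eqref{eq:strict_as_weak}.
\end{proof}

Applying the theorem to $A\otimes\Comp$ covers algebras that are not stable:

\begin{corollary}
  Let a crossed module as in Theorem~\textup{\ref{the:main}} act continuously by correspondences on a $\sigma$-unital $\Cont_0(X)$-$\Cst$-algebra~$A$.  The induced action on $A\otimes\Comp$ is isomorphic to a continuous strict action.
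\end{corollary}

\begin{remark}
  \label{rem:BGR}
  Some argument like that for Theorem~\ref{the:triviality} is unavoidable.  An imprimitivity bimodule between stable, $\sigma$-unital $\Cst$-algebras $A_1$ and~$A_2$, together with its dual, defines an action by correspondences of the pair groupoid of $\{1,2\}$ on $A_1\oplus A_2$.  A strict action of this groupoid is an isomorphism $A_1\cong A_2$.  So the theorem of Brown, Green and Rieffel~\cite{BGR} is a special case of Theorem~\ref{the:main}.  The earlier approaches take this case, or the Triviality Theorem behind it, from the literature.  Our proof includes it.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We have strictified an action by correspondences by trivialising a single Hilbert module, that of its square-integrable sections.  The Haar system is only used to build this module, and stability is only used to write down one vector in it.  The polar decomposition of this vector determines the automorphisms for~$G$, the unitaries for~$H$, and the isomorphism with the given action.

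\end{document}
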